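\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}{\mathtt m}
\newcommand{\mr}{\mathtt r}
\newcommand{\ms}{\mathtt s}
\newcommand{\mt}{\mathtt t}
\newcommand{\true}{\mathtt T}
\newcommand{\redd}{\rightrightarrows}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\nf}[1]{#1^{\scriptscriptstyle\mathsf{NF}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Dst}{\mathsf{Dst}}
\newcommand{\Lim}{\mathtt{Lim}}
\newcommand{\UN}{\ensuremath{\mathtt{UN}}}
\newcommand{\UNlim}{\ensuremath{\mathtt{UN}^{\infty}}}
\newcommand{\LIM}{\ensuremath{\mathtt{LIM}}}
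\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\title{Probabilistic Rewriting and Approximate Normal Forms:\\
on Confluence and the Greatest Limit Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faggian proved that in a confluent probabilistic rewriting system, the limit
distributions of each element have a greatest member, and that
skew-confluence is enough for this. We give a short proof of her theorem in
full generality. Every element, in any system, reduces to one which is normal
up to an error $\eps$. The textbook argument for uniqueness of normal forms
can then be run with this error, and letting $\eps$ tend to zero gives the
result.
\end{abstract}

\section{Introduction}

In \emph{Rewriting Theory}~\cite{Terese}, confluence is the usual way to show
that a computation has at most one result. The argument takes one line: two
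normal forms of the same term have a common reduct, and a normal form cannot
change.

In \emph{Probabilistic Rewriting}, a result is a subdistribution on normal
forms, and in general it is only approached in the limit. When several
reduction choices are available, an element $\m$ has a whole set $\Lim(\m)$
of limits. Some may be smaller than others, because a bad choice can waste
probability on divergence. Faggian~\cite{Fag19,Fag22} therefore takes as the
counterpart of unique normal forms (\UN) the property
\begin{center}
\UNlim: \quad for each $\m$, the set $\Lim(\m)$ has a greatest element.
\end{center}
Her main theorem on uniqueness of the result \cite[Section~5.4]{Fag22} is
that \emph{confluence implies \UNlim}. It holds for three variants of
confluence, and needs no termination assumption. The difficulty is that the
supremum of the limits has to be \emph{attained} by a single rewrite sequence.

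\paragraph{Content and contributions.}
We show that the one-line classical argument does carry over, provided that
normal forms are replaced by $\eps$-\emph{normal} elements: those from which
no further reduction can raise the probability of an outcome by more than
$\eps$. After the definitions (Section~\ref{sec:pars}), the proof consists of
two short steps (Section~\ref{sec:main}).
\begin{itemize}
\item \emph{Every element has an $\eps$-normal reduct.} This holds because
probabilities are bounded by~$1$, and has nothing to do with confluence.
\item \emph{An $\eps$-normal reduct dominates every other reduct, up to
$\eps$.} This is one application of skew-confluence.
\end{itemize}
A sequence which passes through a $\frac1n$-normal element for each $n$
therefore converges to the greatest limit. No earlier result is used.
Section~\ref{sec:further}, which is not needed for the theorem, shows that
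the argument also covers the weaker hypothesis \LIM{} of~\cite{Fag22}, and
characterizes it.

\subsection{Related work}

\paragraph{Earlier proofs.}
The theorem appears in~\cite{Fag19}, and in~\cite{FR19} for probabilistic
$\lambda$-calculi. The simplest proof of it that we know of is the revised
one in \cite[Sections~5.2--5.4]{Fag22}. It has four stages.
\begin{enumerate}
\item An infinite diagram is built to show that skew-confluence implies a
property of limits, called \LIM.
\item From \LIM, a maximal limit is shown to be the greatest, if there is one.
\item A second infinite construction, which calls on \LIM{} at each step,
shows that the supremum of the probabilities of termination is attained.
\item Monotone convergence and strict monotonicity of the norm turn this into
a maximal limit distribution.
\end{enumerate}
Like stage~3, we concatenate finite reductions which are optimal up to a
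vanishing error. There, the error is measured against the best \emph{limit}
of the \emph{initial} element, so one must prove that this target stays within
reach. We measure it against the \emph{finite reducts} of the \emph{current}
element, where there is nothing to prove. Stages~1, 2 and~4 then become
unnecessary.

D\'iaz-Caro and Mart\'inez \cite[Section~5]{DM18} had earlier proved that
confluence gives uniqueness of limits \emph{of total probability~$1$}. They
use an $\eps$-argument, in which the mass not yet in normal form bounds all
later change. Our proof can be seen as extending theirs to the case where that
mass does not tend to zero, and where the existence of a best limit is itself
in question. Faggian and Guerrieri~\cite{FG22} obtain greatest limits by a
route which avoids confluence. They start from a different hypothesis, namely
a complete strategy with a unique limit.

\paragraph{Sources of the ideas.}
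Skew-confluence is due to Ariola and Blom~\cite{AB02}. Repeatedly moving to a
point which nearly maximizes a bounded monotone function, among the points
still accessible, is a classical device in analysis. It underlies the ordering
principle of Br\'ezis and Browder~\cite{BB76}. What we contribute is the
observation that this device reduces the theorem to the finitary argument.
The sequence we build plays the role of the cofinal sequences of countable
confluent systems (see~\cite{Terese}). Those are not available here, as an
element may have uncountably many reducts, and skew-confluence does not
provide common reducts.

\section{Probabilistic Abstract Rewriting Systems}\label{sec:pars}

All the definitions in this section are those of~\cite{Fag22}.

\subsection{Basics on subdistributions and PARS}

\paragraph{Subdistributions.}
For a countable set $X$, let $\Dst(X)$ be the set of functions
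$\mu:X\to[0,1]$ whose norm $\norm\mu=\sum_{x\in X}\mu(x)$ is at most~$1$.
Order and suprema are pointwise. For a real number $\eps$, we write
$\mu\le\rho+\eps$ when $\mu(x)\le\rho(x)+\eps$ for all $x\in X$.
We write $\{a_k^{q_k}\mid k\in K\}$ for the subdistribution which gives
probability $q_k>0$ to $a_k$, and $0$ to everything else.

\paragraph{PARS.}
Fix a countable set $A$, and a relation $\to$ from elements of $A$ to finitely
supported distributions on $A$ of norm~$1$. The set $\NF$ of \emph{normal
forms} consists of the elements which have no $\to$-step.

A \emph{multidistribution} is a finite multiset $\m=[p_ia_i\mid i\in I]$, with
$a_i\in A$, $p_i>0$ and $\sum_i p_i\le1$. A step $\m\redd\m'$ acts on all the
pairs $p_ia_i$ at once:
\begin{itemize}
\item if $a_i\in\NF$, the pair is kept;
\item otherwise, a step $a_i\to\{b_k^{q_k}\mid k\in K\}$ is chosen, and the
pair is replaced by the pairs $(p_iq_k)\,b_k$, for $k\in K$.
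\end{itemize}
The \emph{PARS} is the set of multidistributions with the relation $\redd$.
We write $\redd^*$ for zero or more steps, and $\redd^+$ for one or more.
When $\m\redd^*\mr$, we call $\mr$ a \emph{reduct} of $\m$.

\paragraph{Observations.}
What we observe of $\m$ is $\nf\m\in\Dst(\NF)$, defined by
$\nf\m(u)=\sum_{i\,:\,a_i=u}p_i$. We need only three properties of this
setting.

\begin{fact}\label{fact:basic}
For each multidistribution $\m$:
\begin{enumerate}
\item[(a)] there exists $\m'$ such that $\m\redd\m'$;
\item[(b)] $\m\redd^*\mr$ implies $\nf\m\le\nf\mr$;
\item[(c)] $\norm{\nf\m}\le1$.
\end{enumerate}
\end{fact}
Indeed, one of the two clauses applies to each pair, pairs in normal form are
never removed, and $\sum_ip_i\le 1$.

\subsection{Limit distributions and confluence}

\begin{defi}[Limits]
The \emph{limit} of an infinite sequence $\m_0\redd\m_1\redd\cdots$ is
$\sup_n\nf{\m_n}$. The set of limits of the sequences with $\m_0=\m$ is
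$\Lim(\m)$. Its greatest element, when there is one, is written $\den\m$.
The PARS satisfies \UNlim{} if $\den\m$ exists for all $\m$.
\end{defi}
By (b) and (c), each finite sum of values of a limit is at most~$1$, so limits
belong to $\Dst(\NF)$.

\begin{defi}[Confluence]\label{def:conf}
A PARS has one of the following properties if the corresponding condition
holds whenever $\m\redd^*\ms$ and $\m\redd^*\mr$.
\begin{itemize}
\item \emph{Confluence}: $\ms$ and $\mr$ have a common reduct.
\item \emph{$\mathtt{obs}$-Confluence}: $\ms\redd^*\mt$ and $\mr\redd^*\mt'$
for some $\mt,\mt'$ with $\nf\mt=\nf{(\mt')}$.
\item \emph{Skew-Confluence}: $\ms\redd^*\mt$ for some $\mt$ with
$\nf\mr\le\nf\mt$.
\end{itemize}
\end{defi}
The first property implies the second, which by (b) implies the third.

\section{Confluence implies \UNlim}\label{sec:main}

\begin{defi}[$\eps$-normal]
A multidistribution $\ms$ is \emph{$\eps$-normal} if $\ms\redd^*\mt$ implies
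$\nf\mt\le\nf\ms+\eps$.
\end{defi}

\begin{lem}[Approximate normalization]\label{lem:eps}
In any PARS, for each $\m$ and each $\eps>0$, there is an $\eps$-normal $\ms$
such that $\m\redd^+\ms$.
\end{lem}
\begin{proof}
By (a) and (c), $p=\sup\{\norm{\nf\ms}\mid\m\redd^+\ms\}$ is a real number.
Choose $\ms$ with $\m\redd^+\ms$ and $\norm{\nf\ms}\ge p-\eps$. If
$\ms\redd^*\mt$, then $\m\redd^+\mt$, so $\norm{\nf\mt}\le p$. The values of
$\nf\mt-\nf\ms$ are non-negative by~(b), and their sum is at most $\eps$.
Hence each of them is at most $\eps$.
\end{proof}

\begin{thm}[Faggian]\label{thm:main}
A PARS which has any of the three properties in Definition~\ref{def:conf}
satisfies \UNlim.
\end{thm}
\begin{proof}
It suffices to assume skew-confluence. Given $\m$, use Lemma~\ref{lem:eps}
repeatedly to obtain
\[
\m\redd^+\ms_1\redd^+\ms_2\redd^+\cdots
\qquad\text{where each $\ms_n$ is $\tfrac1n$-normal.}
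\]
Let $\beta\in\Lim(\m)$ be the limit of this infinite sequence, and let $\mr$
be any reduct of $\m$. For each~$n$, skew-confluence gives $\mt$ such that
$\ms_n\redd^*\mt$ and
\[
\nf\mr\;\le\;\nf\mt\;\le\;\nf{\ms_n}+\tfrac1n\;\le\;\beta+\tfrac1n .
\]
Hence $\nf\mr\le\beta$. Every $\alpha\in\Lim(\m)$ is a supremum of such
$\nf\mr$, so $\alpha\le\beta$.
\end{proof}

\section{Further consequences and discussion}\label{sec:further}

\paragraph{Which sequences reach the result?}
Call an infinite rewrite sequence \emph{exhaustive} if it contains an
$\eps$-normal element for each $\eps>0$. By Lemma~\ref{lem:eps}, every $\m$
has such a sequence. The inequalities in the proof of Theorem~\ref{thm:main}
apply to any of them, so under skew-confluence \emph{every} exhaustive
sequence from $\m$ converges to $\den\m$.

The proof in~\cite{Fag22} uses confluence only through the \emph{limit
property}:
\begin{center}
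\LIM: \quad if $\alpha\in\Lim(\m)$ and $\m\redd^*\ms$, then $\alpha\le\gamma$
for some $\gamma\in\Lim(\ms)$.
\end{center}
It therefore also shows that \LIM{} implies \UNlim. Our argument gives this
too, together with a converse. The statement is in the spirit of Ariola and
Blom's characterization of unique infinite normal forms by $\omega$-skew
confluence~\cite{AB05}.

\begin{prop}[Characterization]\label{prop:char}
For a PARS, the following are equivalent:
\begin{enumerate}
\item \LIM;
\item for each $\m$, all exhaustive sequences from $\m$ have the same limit;
\item \UNlim{} holds, and $\m\redd^*\ms$ implies $\den\m=\den\ms$.
\end{enumerate}
\end{prop}
\begin{proof}
$(1\Rightarrow2)$. Let $\beta$ be the limit of an exhaustive sequence from
$\m$, and let $\alpha\in\Lim(\m)$. Given $\eps>0$, take an $\eps$-normal $\ms$
on the sequence, and $\gamma\in\Lim(\ms)$ with $\alpha\le\gamma$. As $\gamma$
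is a supremum of observations of reducts of $\ms$, we have
$\alpha\le\gamma\le\nf\ms+\eps\le\beta+\eps$. So $\beta$ is the greatest
element of $\Lim(\m)$, whichever exhaustive sequence was chosen.

$(2\Rightarrow3)$. Write $\beta_\m$ for the common limit. If $\m\redd^*\ms$,
an exhaustive sequence from $\ms$, preceded by this reduction, is an
exhaustive sequence from $\m$, and by (b) it has the same limit. So
$\beta_\m=\beta_\ms\ge\nf\ms$. As this holds for each reduct $\ms$ of $\m$,
the limit $\beta_\m$ is the greatest in $\Lim(\m)$.

$(3\Rightarrow1)$. Take $\gamma=\den\ms=\den\m$.
\end{proof}

Exhaustive sequences exist in every PARS, but without some further hypothesis
their limits need not even be maximal.

\begin{exa}
Let $\true$ be a normal form, and take the rules $d\to\{d^1\}$ and
$c\to\{\true^{1-1/k},d^{1/k}\}$, for each $k\ge2$. In any sequence from
$[1c]$ the observation is fixed by the first step, so the sequence is
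exhaustive. Its limit is $\{\true^{1-1/k}\}$ for some $k$, and none of these
limits is maximal.
\end{exa}

\paragraph{Other observations.}
Our proofs use the PARS only through Fact~\ref{fact:basic}. They apply
unchanged to any abstract rewriting system with an observation in some
$\Dst(X)$ that does not decrease along reduction. To ensure (a), add a loop at
each irreducible object; this matches the convention of~\cite{Fag22}, where a
terminated sequence repeats its last element. When $X$ is a singleton, we
recover the result of \cite[Section~5.3]{Fag22} on observations in $[0,1]$.
In particular, this covers the observation $\m\mapsto\norm{\nf\m}$.

\section{Conclusions}

Every PARS is weakly normalizing up to any positive error. Once this is
noticed, confluence yields a greatest limit distribution for the same reason
that it yields unique normal forms in the finitary case. Like the earlier
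proofs, ours establishes existence only: it gives no procedure to recognize
$\eps$-normal elements. For strategies which compute $\den\m$ in concrete
calculi, we refer to~\cite{FR19,FG22}.

\end{document}
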